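\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\DD}{\mathbb{D}}

\title[The free boundary Weyl problem in space forms]{The Free Boundary Weyl Problem in Space Forms: Degenerate Curvature and Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Riemannian discs whose boundary has constant geodesic curvature and look for isometric embeddings into a geodesic ball of a three-dimensional space form that meet the boundary sphere at a right angle. We show that an embedding of class $C^{1,1}$ exists if the Gauss curvature is of class $C^{1,1}$ and not smaller than the ambient curvature. If the inequality is strict, then every metric of class $C^{k,\alpha}$, $k\geq 2$, has an embedding of the optimal class $C^{k,\alpha}$. In both cases the embedding is unique among all free boundary immersions of class $C^{1,1}$. This extends a theorem of T.~Koerber, who treated the Euclidean ball for positive curvature and $k\geq4$. We also disprove his conjecture on the associated Brown-York type mass.
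\end{abstract}

\maketitle

\section{Introduction}

To what extent does the intrinsic geometry of a surface determine its shape in space? The classical instance of this question is the Weyl problem, which asks for an isometric embedding into $\R^3$ of a two-sphere with positive Gauss curvature. It was solved by L.~Nirenberg for metrics of class $C^4$ and, independently, by A.~Pogorelov, who also considered curved ambient spaces, see \cite{Ni,Po}.

Both hypotheses were later relaxed. E.~Heinz treated metrics of class $C^3$ and F.~Schulz metrics of class $C^{2,\alpha}$, see \cite{He,Sch}. For corresponding results in space forms, we refer to the work of S.~Lu, see \cite{Lu}. If the curvature is only non-negative, P.~Guan and Y.~Li as well as J.~Hong and C.~Zuily found $C^{1,1}$-embeddings of $C^4$-metrics, see \cite{GL,HZ}. The degenerate problem in hyperbolic space and in warped products was studied in \cite{CX,LinW,GLu}. Recently, S.~Li and X.~Su obtained better regularity when the zeros of the curvature are non-degenerate, see \cite{LS}.

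Less is known for surfaces with boundary. J.~Hong embedded positively curved discs with convex boundary such that the boundary curve is planar, see \cite{Ho}. The free boundary problem was introduced by T.~Koerber in \cite{Ko}. He proved that a metric $h$ of class $C^{k,\alpha}$, $k\geq4$, on the closed unit disc $\bar D$ with Gauss curvature $K_h>0$ and boundary geodesic curvature $k_h=1$ is induced by an essentially unique embedding into the Euclidean unit ball that is orthogonal to the unit sphere. He expected that the assumptions on the regularity and on the curvature can be relaxed as in the closed case. S.~Aryan, B.-X.~Han and Z.-N.~Zhu have since used his theorem to construct contracting transport maps, reaching non-negatively curved discs by approximation, see \cite{AHZ}. We are not aware of an earlier improvement of the embedding theorem itself.

In this paper, we confirm both expectations, and we do so in every space form. Let $M_\kappa$ be the simply connected three-dimensional space form of curvature $\kappa\in\R$. We call $(\kappa,c)$ \emph{admissible} if $c>0$ and $c^2+\kappa>0$. In this case, there is a closed geodesic ball $B\subset M_\kappa$ whose boundary has principal curvatures $c$. In this way we obtain all balls in Euclidean and hyperbolic space and all balls smaller than a hemisphere. The isometry group of $B$ is $O(3)$. An immersion $F:\bar D\to B$ has \emph{free boundary} if
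\begin{equation}\label{fb}
F(\partial D)\subset\partial B\qquad\text{and}\qquad dF(\mu)=\partial_r\quad\text{on }\partial D,
\end{equation}
where $\mu$ is the outward unit co-normal and $r$ is the distance to the centre $o$ of $B$.

\begin{thm}\label{main}
Let $(\kappa,c)$ be admissible, $\alpha\in(0,1)$, and let $h$ be a Riemannian metric of class $C^{2,\alpha}$ on $\bar D$ with $k_h=c$ along $\partial D$.
\begin{enumerate}
\item[(i)] If $K_h>\kappa$ on $\bar D$ and $h\in C^{k,\alpha}(\bar D)$ for some $k\geq2$, then there is a free boundary isometric embedding $F:(\bar D,h)\to B$ of class $C^{k,\alpha}(\bar D)$.
\item[(ii)] If $K_h\geq\kappa$ and $K_h\in C^{1,1}(\bar D)$, then there is a free boundary isometric embedding $F:(\bar D,h)\to B$ of class $C^{1,1}(\bar D)$.
\end{enumerate}
In both cases, every free boundary isometric immersion $(\bar D,h)\to B$ of class $C^{1,1}(\bar D)$ equals $O\circ F$ for some $O\in O(3)$.
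\end{thm}

The condition $k_h=c$ is necessary. Part (ii) covers all metrics of class $C^{3,1}$ with $K_h\geq\kappa$. Nothing is assumed about the set $\{K_h=\kappa\}$, which may have interior points and may contain $\partial D$. The immersions in the uniqueness statement are not assumed to be convex.

The regularity in (i) is optimal. By the Gauss equation, an isometric immersion of class $C^{k,\beta}$ with $\beta>\alpha$ can exist only if $K_h\in C^{k-2,\beta}$. By \eqref{conf} below, this property can be destroyed by a small compactly supported $C^{k,\alpha}$-perturbation of the conformal factor. For the same reason, the class $C^{k+1,\alpha}$ in \cite[Theorem 1.1]{Ko} has to be read as $C^{k,\alpha}$. We do not know whether $C^{1,1}$ is optimal in (ii).

One motivation for the problem comes from general relativity. Let $(M,g)$ be a compact three-manifold bounded by two discs $S$ and $\Sigma$ that meet orthogonally. Suppose that $g$ has non-negative scalar curvature, that $S$ has mean curvature at least two, and that $\Sigma$ has mean curvature $H>0$, positive Gauss curvature and boundary geodesic curvature one. Let $\bar H$ be the mean curvature of the free boundary embedding of $\Sigma$ into the Euclidean unit ball. In analogy with the theorem of Y.~Shi and L.-F.~Tam \cite{ST}, it was conjectured in \cite[Conjecture 1.2]{Ko} that $\int_\Sigma(\bar H-H)\geq0$. In Appendix \ref{app}, we show that this inequality fails for certain domains in Schwarzschild spaces of negative mass.

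Let us outline the proof of Theorem \ref{main}, which does not rely on the existence theorem in \cite{Ko}. We use the continuity method and let $\kappa$ and $c$ vary together with the metric. A conformal deformation built from the distance to $\partial D$ then connects the hyperbolic problem to the Euclidean one, and a degenerate problem becomes non-degenerate when $\kappa$ is lowered. For openness, we solve the Gauss-Codazzi equations under the condition that $\partial D$ be a line of curvature. In the spirit of I.~Vekua \cite{Ve}, the linearisation is a Riemann-Hilbert problem. It has index $-3$, and the three obstructions vanish because the boundary curve is closed.

We then prove two a-priori estimates. The first needs no positive lower bound for $K_h-\kappa$. It combines a weighted maximum principle as in \cite{GL,GLu} with the boundary computation in \cite{Ko}. The weight has to be sufficiently convex in the interior and not too steep at the boundary, and both can be arranged for every admissible pair. The second estimate involves no derivatives of the curvature. Following E.~Heinz and F.~Schulz, we use conformal parameters for the second fundamental form. Near $\partial D$, this form can be expressed through the gradients of a radial potential and of the support function. Both functions solve Dirichlet problems in divergence form, and two applications of the Hopf lemma control the curvature up to the boundary. Finally, uniqueness follows from a total curvature argument in the tradition of S.-S.~Chern and R.~Lashof \cite{CL} and a comparison principle for the Darboux equation. The idea of comparing the distances to a fixed point is classical, see \cite{Po}.

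In Section \ref{sec:basic}, we describe the shape of strictly convex solutions and construct the paths for the continuity method. Section \ref{sec:open} deals with openness and Section \ref{sec:closed} with the a-priori estimates. The proof of Theorem \ref{main} is completed in Section \ref{sec:proof}.

\section{Basic properties of the solution space}\label{sec:basic}

\subsection{The structure equations}
Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. We put $\cs=\sn'$ and $\Phi(r)=\int_0^r\sn$, so that
\begin{equation}\label{trig}
\cs=1-\kappa\Phi,\qquad \sn^2=2\Phi-\kappa\Phi^2.
\end{equation}
The radius $R$ of $B$ satisfies $\cs R=c\sn R>0$. We abbreviate $\Phi_R=\Phi(R)$ and $c_0=\min\{1,\cs R\}$. Then $\kappa\Phi_R<1$ and $\cs r\geq c_0$ on $B$.

In polar coordinates $(r,\sigma)$, $\sigma\in\Sp$, the metric of $M_\kappa$ is $\bar g=dr^2+\sn^2(r)g_{\Sp}$. The functions $\bar f=\Phi(r)$ and $\bar\ell_y=\sn(r)\,\sigma\cdot y$, where $y\in\R^3$, are smooth and satisfy $\bar\nabla^2\bar f=(1-\kappa\bar f)\bar g$ and $\bar\nabla^2\bar\ell_y=-\kappa\bar\ell_y\bar g$.

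Let $F:(\bar D,h)\to M_\kappa$ be an isometric immersion with unit normal $\nu$, second fundamental form $A_{ij}=\bar g(\bar\nabla_i\partial_jF,\nu)$ and mean curvature $H=\operatorname{tr}A$. We identify symmetric tensors with endomorphisms by means of $h$ and write
\[
K=K_h,\qquad G=K-\kappa,\qquad \hat A=Hh-A.
\]
The Gauss-Codazzi equations are
\begin{equation}\label{GC}
\det A=G,\qquad d^\nabla A=0.
\end{equation}
In particular, $\hat A$ is divergence-free. The functions $f=\bar f\circ F$, $w=d\bar f(\nu)$, $\ell_y=\bar\ell_y\circ F$ and $w_y=d\bar\ell_y(\nu)$ satisfy
\begin{align}
\nabla^2f&=(1-\kappa f)h+wA,& \nabla w&=-A\nabla f,& w^2&=2f-\kappa f^2-|\nabla f|^2,\label{fw}\\
\nabla^2\ell_y&=-\kappa\ell_yh+w_yA,& \nabla w_y&=-A\nabla\ell_y.\label{lw}
\end{align}
Let $T$ be the unit tangent of $\partial D$. If \eqref{fb} holds, then
\begin{equation}\label{bc}
f=\Phi_R,\qquad \nabla f=\sn(R)\mu,\qquad w=0,\qquad A(T,\mu)=0\qquad\text{on }\partial D,
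\end{equation}
where the last identity follows by differentiating the third. The $(T,T)$-component of the first equation in \eqref{fw} shows that $k_h=c$.

On $M_\kappa^+=\{\cs r>0\}$, we use the projective chart $\Pi(r,\sigma)=c\,\frac{\sn r}{\cs r}\,\sigma\in\R^3$. It maps $B$ onto the closed unit ball and geodesics to straight lines, and in this chart $\bar g$ depends smoothly on $(\kappa,c)$. Norms of $F$ are understood as norms of $X=\Pi\circ F$. Let $n$ be the Euclidean unit normal of $X$ on the side of $\nu$, and let $\bar A$ and $\bar K$ be the Euclidean second fundamental form and Gauss curvature. Since the two connections are projectively equivalent,
\begin{equation}\label{proj}
\bar A=\Theta_1A,\qquad \bar K=\Theta_2G,\qquad X\cdot n=\Theta_3w
\end{equation}
with smooth positive functions $\Theta_i$ of $(X,n,\kappa,c)$. Condition \eqref{fb} says that $\gamma=X|_{\partial D}$ lies in $\Sp$ and is the Euclidean outward co-normal of $X$. In this case, $w_y=n\cdot y$ on $\partial D$.

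\subsection{Strictly convex solutions}

\begin{lem}\label{shape}
Let $F:\bar D\to M_\kappa^+$ be a smooth immersion with $A>0$ that satisfies \eqref{fb}.
\begin{enumerate}
\item[(a)] $F$ is an embedding, $w>0$ and $f<\Phi_R$ in $D$, and $n(\partial D)$ does not lie in a great circle.
\item[(b)] $c_0\int_DH\leq2\pi\sn R$.
\item[(c)] Suppose that $\sn(R)A(T,T)\leq\Lambda$ on $\partial D$. After a rotation, $X(\bar D)$ lies in the graph of a convex $\Lambda$-Lipschitz function $u:\R^2\to\R$. Moreover, $\dist_h(p,q)\leq C|X(p)-X(q)|$, where $C$ depends only on $\Lambda$ and, locally uniformly, on $(\kappa,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
With respect to Euclidean arc length, $\gamma''=-\gamma+\bar an$ and $n'=-\bar a\gamma'$, where $\bar a=\sn(R)A(T,T)>0$ is the geodesic curvature of $\gamma$ in $\Sp$. The Gauss map $n$ is a local diffeomorphism and maps $\mu$ to a negative multiple of $\gamma$. Hence $n^*g_{\Sp}$ is a metric of curvature one for which $\partial D$ has geodesic curvature $1/\bar a>0$. Any two points of $\bar D$ are therefore joined by a minimising geodesic of this metric, and its length is at most $\pi$. It follows that $n$ is injective and that the cone $\mathcal C$ over $n(\bar D)$ is convex. Since $n(\partial D)$ has positive geodesic curvature, it does not lie in a great circle, and $\mathcal C$ contains no line.

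Define $\bar w$ on $\mathcal C$ by $\bar w(tn(p))=tX(p)\cdot n(p)$. Its gradient at $n(p)$ is $X(p)$, and its Hessian on $n(p)^\perp$ is $-\bar A^{-1}$. Thus $\bar w$ is strictly concave along non-radial segments. As it vanishes on $\partial\mathcal C$, it is positive in the interior. So $w>0$ in $D$, and \eqref{fw} gives $\Delta f>0$ and $f<\Phi_R$. Strict concavity also yields
\begin{equation}\label{support}
X(p)\cdot n(q)>X(q)\cdot n(q)\qquad\text{for }p\neq q.
\end{equation}
Hence $X$ is injective, which proves (a).

As $\gamma$ is simple, its total geodesic curvature $\int_{\partial D}A(T,T)$ is at most $2\pi$. Now (b) follows by integrating
\begin{equation}\label{mink}
\dv(\hat A\nabla f)=(1-\kappa f)H+2wG.
\end{equation}

In (c), the convex curve $n(\partial D)$ has geodesic curvature at least $1/\Lambda$. By the spherical version of Blaschke's rolling theorem, see \cite{Kar}, $n(\bar D)$ lies in a cap of radius $\arctan\Lambda$, which we centre at the north pole. Then
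\[
\mathcal K=\{x\in\R^3:x\cdot y\geq\bar w(y)\text{ for all }y\in\mathcal C\}
\]
is the epigraph of a convex $\Lambda$-Lipschitz function, and $X(\bar D)\subset\partial\mathcal K$ by \eqref{support}. If $x\in\partial\mathcal K$, then $y\mapsto x\cdot y-\bar w(y)$ attains its minimum over $\mathcal C$ at some $n(q)$. Thus either $x=X(q)$, or $q\in\partial D$ and $x=t\gamma(q)$ with $t\geq1$. Consequently, the nearest point projection onto the unit ball maps $\partial\mathcal K$ to $X(\bar D)$. This projection does not increase lengths, and $X(p)$ and $X(q)$ are joined in $\partial\mathcal K$ by a curve of length at most $\sqrt{1+\Lambda^2}\,|X(p)-X(q)|$.
\end{proof}

After a diffeomorphism of $\bar D$ of class $C^{k+1,\alpha}$, a metric of class $C^{k,\alpha}$ takes the form $h=\psi^{-2}|dx|^2$ with $0<\psi\in C^{k,\alpha}(\bar D)$, see \cite[Chapter 3]{Jo}. From now on, all metrics on $\bar D$ have this form. We have
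\begin{equation}\label{conf}
K_h=\psi\Delta_0\psi-|\nabla_0\psi|^2,\qquad k_h=\psi-x\cdot\nabla_0\psi,
\end{equation}
where the subscript $0$ refers to the flat metric.

\begin{lem}\label{higher}
Let $h$ be smooth and let $A\in C^1(\bar D)$ be a positive definite solution of \eqref{GC} with $A(T,\mu)=0$. Then $A$ is smooth. For $k\geq2$, the norm $|A|_{C^{k-2,\alpha}(\bar D)}$ is controlled by upper bounds for $|A|_{C^{0,\alpha}(\bar D)}$, $|\psi|_{C^{k,\alpha}(\bar D)}$, $1/\psi$, $1/G$ and $|\kappa|$.
\end{lem}

\begin{proof}
We use Cartesian coordinates in the interior and polar coordinates near $\partial D$. Suppose that $A\in C^{m,\alpha}$ for some $0\leq m\leq k-3$. The Codazzi equations and the differentiated Gauss equation give
\begin{equation}\label{first}
\partial_2A_{11}=\partial_1A_{12}+\mathcal R_1,\qquad
\partial_1A_{11}=\frac{2A_{12}\partial_1A_{12}-A_{11}\partial_2A_{12}}{A_{22}}+\mathcal R_2
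\end{equation}
with $\mathcal R_1,\mathcal R_2\in C^{m,\alpha}$. Hence $b=A_{12}$ is a weak solution of the uniformly elliptic equation
\[
\partial_1\partial_1b+\partial_2\Big(\frac{A_{11}\partial_2b-2A_{12}\partial_1b}{A_{22}}\Big)=\partial_2\mathcal R_2-\partial_1\mathcal R_1,
\]
and $b=0$ on $\partial D$. The Schauder theory for equations in divergence form bounds $b$ in $C^{m+1,\alpha}$. By \eqref{first} and the Gauss equation, the same holds for $A_{11}$ and $A_{22}$. We conclude by induction.
\end{proof}

\subsection{Paths of admissible data}
Let $\mathcal G$ be the set of triples $(h,\kappa,c)$ such that $(\kappa,c)$ is admissible and $h$ is smooth with $K_h>\kappa$ and $k_h=c$. A \emph{solution} for such a triple is a smooth free boundary isometric immersion $(\bar D,h)\to B$. We always choose its normal such that $A>0$. The \emph{solution space} $\mathcal G_*\subset\mathcal G$ consists of the triples that have a solution.

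\begin{lem}\label{path}
Every element of $\mathcal G$ is joined to an element of $\mathcal G_*$ by a piecewise smooth path in $\mathcal G$.
\end{lem}

\begin{proof}
If $\kappa=0$, we use the interpolation of \cite[Lemma 2.1]{Ko}. By \eqref{conf}, the conditions on $\psi$ are $\Delta_0\psi>|\nabla_0\psi|^2/\psi$ and $\psi-x\cdot\nabla_0\psi=c$. They define a convex set. This set contains $c+1+|x|^2$, which belongs to a round cap orthogonal to the sphere of radius $1/c$. If $\kappa>0$, we first decrease $\kappa$ to $0$.

Let $\kappa<0$ and $d=\dist_h(\cdot,\partial D)$. Since $K\geq\kappa$ and $k_h=\cs R/\sn R$, the Laplace comparison theorem for the distance to the boundary, see \cite{Kas}, shows that $d\leq R$ and that $\varphi_0=\Phi(R-d)$ satisfies $\Delta\varphi_0\geq2(1-\kappa\varphi_0)$ in the sense of distributions. Moreover, $|\nabla\varphi_0|^2=2\varphi_0-\kappa\varphi_0^2$ almost everywhere, and $\varphi_0$ is smooth in a collar of $\partial D$. We mollify $\varphi_0$ in the isothermal coordinates and glue the result to $\varphi_0$ inside this collar. Given $\varepsilon>0$, this yields a smooth function $0\leq\varphi\leq\Phi_R$ that equals $\varphi_0$ near $\partial D$ and satisfies
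\[
\Delta\varphi\geq2(1-\kappa\varphi)-\varepsilon,\qquad|\nabla\varphi|^2\leq2\varphi-\kappa\varphi^2+\varepsilon.
\]
For $0\leq t\leq-\kappa/2$, let $h_t=(1+t\varphi)^{-2}h$ and $\kappa_t=\kappa+2t$. If $\varepsilon$ is small, then
\[
K_{h_t}=(1+t\varphi)^2K+t(1+t\varphi)\Delta\varphi-t^2|\nabla\varphi|^2\geq\kappa_t+\min G-C\varepsilon>\kappa_t.
\]
By \eqref{trig}, the geodesic curvature of $\partial D$ is the constant
\[
c_t=(1+t\Phi_R)c-t\sn R=\frac{1-(\kappa+t)\Phi_R}{\sn R}>0,\qquad\text{and}\qquad c_t^2+\kappa_t=\frac{(1+t\Phi_R)^2}{\sn^2R}>0.
\]
Thus $(h_t,\kappa_t,c_t)$ is a path in $\mathcal G$ that ends at ambient curvature $0$.
\end{proof}

\section{Openness of the solution space}\label{sec:open}

\subsection{The linearised problem}
We fix a solution $F$. Let $\mathcal Q$ be the space of symmetric two-tensors of class $C^{1,\alpha}(\bar D)$ that are trace-free with respect to $A$. Closed one-forms similar to the one in the next proof appear in \cite{LW,Ko}.

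\begin{lem}\label{linear}
The operator
\[
\mathcal L:\mathcal Q\times\R^3\to C^{0,\alpha}(\bar D,\Lambda^2T^*\bar D\otimes T^*\bar D)\times C^{1,\alpha}(\partial D),\qquad(q,y)\mapsto(d^\nabla q,\;q(T,\mu)-n\cdot y)
\]
is an isomorphism.
\end{lem}

\begin{proof}
Let $z$ be a conformal parameter for the metric $A$ that ranges over the closed unit disc. Then $q=\operatorname{Re}(Q\,dz^2)$ and, up to a bundle isomorphism, $d^\nabla q$ equals $\partial_{\bar z}Q+\beta_1Q+\beta_2\bar Q$ with smooth functions $\beta_1,\beta_2$. Since $A(T,\mu)=0$, the vector $\mu$ is radial in this parameter. So $q(T,\mu)$ is a nowhere vanishing multiple of $\operatorname{Im}(z^2Q)$.

The operator $\partial_{\bar z}:C^{1,\alpha}\to C^{0,\alpha}$ is onto. On its kernel, $Q\mapsto\operatorname{Im}(z^2Q)|_{|z|=1}$ is injective, and the range consists of the functions whose Fourier coefficients of order $0$ and $\pm1$ vanish. Thus $Q\mapsto(\partial_{\bar z}Q,\operatorname{Im}(z^2Q))$ has index $-3$. The lower order terms are compact, so $\mathcal L$ has index $0$.

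Suppose that $\mathcal L(q,y)=0$ and let
\[
\omega=w_y\,q(\nabla f,\cdot)-w\,q(\nabla\ell_y,\cdot).
\]
We compute $d\omega$ from \eqref{fw} and \eqref{lw}. The derivatives of $q$ drop out because $d^\nabla q=0$. The Hessians of $f$ and $\ell_y$ contribute the same multiple of the commutator of $A$ and $q$ with opposite signs. What remains is
\[
d\omega=A\nabla f\wedge q\nabla\ell_y+q\nabla f\wedge A\nabla\ell_y=\frac{d}{ds}\Big|_{s=0}\det(A+sq)\;df\wedge d\ell_y=0.
\]
By \eqref{bc}, $0=\int_{\partial D}\omega=\sn R\int_{\partial D}(n\cdot y)^2$. Lemma \ref{shape}(a) gives $y=0$.

We now apply the similarity principle. Let $s\in W^{1,4}$ be real on the boundary and solve $\partial_{\bar z}s=\beta_1+\beta_2\bar Q/Q$, where the quotient is set to zero if $Q=0$. Then $z^2e^sQ$ is holomorphic, real on the boundary and zero at the origin. Hence $Q=0$.
\end{proof}

\subsection{Recovering the free boundary condition}

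\begin{prop}\label{open}
Let $(h_t,\kappa_t,c_t)$ be a smooth path in $\mathcal G$ and let $F$ be a solution for $t=0$. For small $|t|$, there are solutions $F_t$ such that $F_0=F$ and $t\mapsto F_t\in C^3(\bar D)$ is differentiable.
\end{prop}

\begin{proof}
For small $(t,q)\in\R\times\mathcal Q$, let
\[
A(t,q)=\Big(\frac{(K_{h_t}-\kappa_t)\det h_t-\det q}{\det A}\Big)^{1/2}A+q,
\]
where the determinants are taken in Cartesian coordinates. This tensor satisfies the Gauss equation for $(h_t,\kappa_t)$, and its derivative with respect to $q$ at $(0,0)$ is the identity. By Lemma \ref{linear} and the implicit function theorem, there is a smooth curve $(q_t,y_t)$ through $(0,0)$ such that $A_t=A(t,q_t)>0$ solves \eqref{GC} for $(h_t,\kappa_t)$ and
\[
A_t(T_t,\mu_t)=n\cdot y_t\qquad\text{on }\partial D.
\]
Here $n$ still belongs to $F$. The fundamental theorem of surface theory provides isometric immersions $F_t:(\bar D,h_t)\to M_{\kappa_t}^+$ with second fundamental form $A_t$ and $F_0=F$ that depend differentiably on $t$ in $C^3$.

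We claim that $y_t=0$. Let $R_t$ be the radius that belongs to $(\kappa_t,c_t)$. In $M_{\kappa_t}$, we consider the closed curve
\[
P_t=\exp_{F_t}\big(-R_t\,dF_t(\mu_t)\big):\partial D\to M_{\kappa_t}.
\]
We have $\bar\nabla_{T_t}dF_t(\mu_t)=c_t\,dF_t(T_t)+(n\cdot y_t)\nu_t$ and $\cs R_t=c_t\sn R_t$. The formula for Jacobi fields therefore gives
\[
dP_t(T_t)=-\sn(R_t)(n\cdot y_t)\,\nu_t^\parallel,
\]
where $\nu_t^\parallel$ is the parallel transport of $\nu_t$ to $P_t$. For $t=0$, we have $P_0\equiv o$ and $d\bar\ell_y(\nu_0^\parallel)=n\cdot y$. Integrating the derivative of $\bar\ell_{y_t}\circ P_t$, we obtain
\[
0=\int_{\partial D}(n\cdot y_t)\,d\bar\ell_{y_t}(\nu_t^\parallel)=\int_{\partial D}(n\cdot y_t)^2+o(1)|y_t|^2\qquad\text{as }t\to0.
\]
By Lemma \ref{shape}(a), $y_t=0$ for small $|t|$.

Hence $P_t$ is a single point close to $o$. After the translation that moves this point to $o$, $F_t$ satisfies \eqref{fb}. It is smooth by Lemma \ref{higher} and maps into the ball by Lemma \ref{shape}(a).
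\end{proof}

\section{Closedness of the solution space}\label{sec:closed}

In this section, $F$ is a solution for $(h,\kappa,c)\in\mathcal G$. All constants are uniform as long as $(\kappa,c)$ stays in a compact set of admissible pairs.

\subsection{A curvature estimate for degenerate metrics}

\begin{prop}\label{C11}
We have $H\leq C$ on $\bar D$, where $C$ depends only on $(\kappa,c)$ and on upper bounds for $|K|$, $|\nabla K|$ and $-\Delta K$.
\end{prop}

\begin{proof}
Since $\kappa\Phi_R<1$, we can choose $\lambda$ such that
\begin{equation}\label{lambda}
\lambda>\max\{0,-\kappa\},\qquad(\kappa+\lambda)\Phi_R<1.
\end{equation}
Let $V=1+\lambda f$ and let $VH$ attain its maximum at $p$. It suffices to bound $H(p)$.

Suppose that $p\in\partial D$, and write $a=A(T,T)$ and $d=A(\mu,\mu)$. Differentiating $A(T,\mu)=0$ along $\partial D$ and using the Codazzi equation, we get $(\nabla_\mu A)(T,T)=c(d-a)$. The differentiated Gauss equation then yields
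\[
a\,\partial_\mu H=\partial_\mu G-c(d-a)^2=\partial_\mu G-c(H^2-4G).
\]
Let $\theta=\partial_\mu V/V>0$. By \eqref{trig} and \eqref{lambda},
\[
c-\theta=\frac{1-(\kappa+\lambda)\Phi_R}{(1+\lambda\Phi_R)\sn R}>0.
\]
At $p$, we have $\partial_\mu H\geq-\theta H$. Since $0<a\leq H$, it follows that $(c-\theta)H^2\leq\partial_\mu G+4cG$.

Now suppose that $p\in D$. We diagonalise $A$ at $p$ with eigenvalues $a_1\geq a_2>0$ and denote covariant derivatives by indices. As $a_2\leq2G/H$, we may assume that $H\geq1$ and $a_1-a_2\geq H/2$. At $p$, we have $H_i=-HV_i/V$ and thus $|H_i|\leq CH$. From $A_{11i}+A_{22i}=H_i$ and $a_2A_{11i}+a_1A_{22i}=G_i$, we find
\[
|A_{22i}|=\frac{|G_i-a_2H_i|}{a_1-a_2}\leq\frac CH,\qquad|A_{11i}|\leq CH.
\]
Together with $A_{121}=H_2-A_{222}$, this gives
\[
|\nabla A|^2-|\nabla H|^2=2\sum_i\big(A_{12i}^2-A_{11i}A_{22i}\big)\geq2H_2^2-C.
\]
We apply $\Delta$ to $2G=H^2-|A|^2$ and use the Simons identity $\Delta A=\nabla^2H+K(2A-Hh)$ to obtain
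\[
\hat A^{ij}H_{ij}=\Delta K+|\nabla A|^2-|\nabla H|^2+K(H^2-4G)\geq2H_2^2+\kappa H^2-C.
\]
Moreover, by \eqref{mink} and $w\geq0$,
\[
\hat A^{ij}V_{ij}\geq\lambda(1-\kappa f)H,\qquad 2\hat A^{ij}V_iH_j=-\frac{2V}{H}\big(a_2H_1^2+a_1H_2^2\big)\geq-2VH_2^2-C.
\]
Altogether,
\[
0\geq\hat A^{ij}(VH)_{ij}\geq\big(\kappa V+\lambda(1-\kappa f)\big)H^2-C=(\kappa+\lambda)H^2-C.
\]
Since $\kappa+\lambda>0$, the proof is complete.
\end{proof}

\subsection{An estimate for H\"older continuous curvature}
In this subsection, $C$ and $\delta_i$ denote positive constants that depend only on $\alpha$, $(\kappa,c)$ and upper bounds for $|\psi|_{C^{2,\alpha}(\bar D)}$, $1/\psi$ and $1/G$.

Let $\DD$ be a second copy of the unit disc, with coordinate $z$, flat gradient $\partial$ and flat divergence $\dv_0$. Let $\phi:\bar\DD\to\bar D$ be the orientation preserving diffeomorphism that fixes $1,i,-1$ and for which $\phi^*A$ is conformal to $|dz|^2$. We identify functions on $\bar D$ with their pull-backs. Let $J>0$ be the Jacobian of $\phi$ and $E=|\partial\phi|_h^2$ its energy density, both with respect to $h$. For functions $u,v,\beta$, conformal invariance gives
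\[
\partial u\cdot\partial v=J\sqrt G\,A^{-1}(\nabla u,\nabla v),\qquad\dv_0(\beta\,\partial u)=J\dv\big(\beta\sqrt G\,A^{-1}\nabla u\big).
\]
In particular,
\begin{equation}\label{EJ}
JH=\sqrt G\,E,\qquad 2J\leq E.
\end{equation}
Since $GA^{-1}=\hat A$, the equations \eqref{fw} and \eqref{lw} imply that
\begin{equation}\label{system}
\begin{aligned}
\dv_0(G^{1/2}\partial f)&=J\big((1-\kappa f)H+2wG\big),\\
\dv_0(G^{-1/2}\partial w)&=-J\big(2(1-\kappa f)+wH\big),\\
\dv_0(G^{1/2}\partial\ell_y)&=J\big(-\kappa\ell_yH+2w_yG\big).
\end{aligned}
\end{equation}
For $|y|=1$, all right-hand sides are bounded by $CE$ in absolute value.

Where $\nabla f\neq0$, let $e_1,e_2$ be the positive orthonormal frame with $e_2=\nabla f/|\nabla f|$. In this frame, $\nabla w=-A\nabla f$ gives
\begin{equation}\label{recover}
\begin{aligned}
|\partial f|^2&=J|\nabla f|^2G^{-1/2}A_{11},&\qquad\partial f\cdot\partial w&=-J|\nabla f|^2G^{1/2},\\
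|\partial w|^2&=J|\nabla f|^2G^{1/2}A_{22},&\qquad\det(\partial f,\partial w)&=J|\nabla f|^2A_{12}.
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{energy}
|\partial f|^2+G^{-1}|\partial w|^2=|\nabla f|^2E.
\end{equation}

\begin{lem}\label{modulus}
The map $\phi$ has a uniform modulus of continuity, and $(f,w)\to(\Phi_R,0)$ at a uniform rate as $|z|\to1$. In particular, $|\nabla f|\geq\frac12\sn R$ for $|z|\geq1-\delta_0$.
\end{lem}

\begin{proof}
By \eqref{EJ} and Lemma \ref{shape}(b), $\int_\DD E\leq C$. We use the Courant-Lebesgue argument. Given $z_0\in\bar\DD$ and a small $\delta>0$, there is $\rho\in(\delta,\sqrt\delta)$ such that the integral of $\sqrt E$ over $\{|z-z_0|=\rho\}\cap\bar\DD$ is at most $C|\log\delta|^{-1/2}$. Let $U=\{|z-z_0|<\rho\}\cap\DD$. As $\phi$ is a homeomorphism that fixes three boundary points, $\phi(U)$ has diameter at most $C|\log\delta|^{-1/2}$. This proves the assertions on $\phi$ and $f$.

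Since $\nabla^2f\geq c_0h$ and $\partial D$ is convex, the only critical point of $f$ is its minimum point $p_0$. The maximum principle gives $f\leq\Phi_R-(1-|x|^2)/C$ on $D$. As $|\nabla f|\leq\sn R$, we get $\dist_h(p_0,\partial D)\geq1/C$.

Now let $|z_0|=1$ and let $\delta$ be so small that $p_0\notin\phi(U)$. By \eqref{fw}, $w$ has no critical point in $U$. Since $w=0$ on $\partial\DD$ and $|\partial w|\leq C\sqrt E$, we have $0\leq w\leq C|\log\delta|^{-1/2}$ on $\partial U$ and hence in $U$. The last assertion follows from the third equation in \eqref{fw}.
\end{proof}

We will use the $C^{1,\alpha}$-estimates for $\dv_0(\beta\,\partial v)=g$, where $0<\beta\in C^{0,\alpha}$ and $g\in L^\infty$. They hold in the interior and up to smooth boundary portions on which $v$ is constant, see \cite[Section 8.11]{GT}.

\begin{lem}\label{gradient}
We have $E\leq C$ and $|f|_{C^{1,\alpha}(\bar\DD)}+|w|_{C^{1,\alpha}(\bar\DD)}\leq C$.
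\end{lem}

\begin{proof}
Let $m^2=E(z_0)=\max E$, and suppose that $m\to\infty$ along a sequence of solutions with uniformly bounded data. In the variable $\zeta=m(z-z_0)$, the energy density is at most one and equals one at $\zeta=0$. So in this variable, $G^{\pm1/2}$ is bounded in $C^{0,\alpha}$ and the right-hand sides in \eqref{system} are bounded. After passing to a subsequence, one of the following two cases occurs.

If $|z_0|\leq1-1/m$, the functions $\ell_y$ are bounded in $C^{1,\alpha}(\{|\zeta|\leq1/2\})$, and their oscillation on this set tends to zero by Lemma \ref{modulus}. By interpolation, $\partial_\zeta\ell_y(0)\to0$. This is impossible, because $\sum_yd\bar\ell_y^2\geq c_0^2\bar g$ on $B$ when $y$ runs through an orthonormal basis.

If $|z_0|>1-1/m$, the boundary estimate bounds $f$ and $w$ in $C^{1,\alpha}$ on the part of the rescaled disc where $|\zeta|\leq2$. By Lemma \ref{modulus} and interpolation, $\partial_\zeta f(0)\to0$ and $\partial_\zeta w(0)\to0$. This contradicts \eqref{energy}, since $|\nabla f|\geq\frac12\sn R$ at $z_0$.

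Thus $E\leq C$. Now $G$ is bounded in $C^{0,\alpha}(\bar\DD)$, and the second claim follows from \eqref{system}.
\end{proof}

\begin{lem}\label{collar}
On the collar $\{1-\delta_2\leq|x|\leq1\}\subset\bar D$, we have $|A|_{C^{0,\alpha}}\leq C$.
\end{lem}

\begin{proof}
By \eqref{system}, Lemma \ref{gradient} and $H\geq2\sqrt G$, both $v=\Phi_R-f$ and $v=w$ solve a problem of the form
\[
-\dv_0(\beta\,\partial v)=g\quad\text{in }\DD,\qquad v=0\quad\text{on }\partial\DD,
\]
where $\beta\geq1/C$, $|\beta|_{C^{0,\alpha}}\leq C$, $0\leq g\leq C$ and $\int_\DD g\geq1/C$. The solutions of all problems with these bounds form a compact subset of $C^1(\bar\DD)$. Each of them is a non-trivial supersolution and thus positive in $\DD$. Each of them therefore has a negative outward derivative at every boundary point, because the Hopf lemma holds for operators in divergence form with H\"older continuous coefficients, see \cite{FG,Sa}. By compactness, these derivatives are bounded away from zero.

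It follows that $\partial f\cdot\partial w\leq-1/C$ on $\partial\DD$. By Lemma \ref{gradient}, such a bound persists for $|z|\geq1-\delta_1$ with some $\delta_1\leq\delta_0$. In this annulus, \eqref{recover} gives $J\geq1/C$. Hence $H\leq C$ by \eqref{EJ}, and $|d\phi^{-1}|\leq C$. So the image of the annulus contains a collar of uniform width, on which $\phi^{-1}$ is uniformly Lipschitz.

By \eqref{recover}, $A_{11}$, $A_{12}$ and $A_{22}$ are quadratic expressions in $(\partial f,\partial w)$ divided by $\partial f\cdot\partial w$, with coefficients that are powers of $G$. They are therefore bounded in $C^{0,\alpha}$ on the collar. Finally, the frame $e_1,e_2$ is uniformly Lipschitz there, since $|\nabla^2f|\leq C$ and $|\nabla f|\geq\frac12\sn R$.
\end{proof}

\begin{prop}\label{holder}
For every $k\geq2$, the norm $|F|_{C^{k,\alpha}(\bar D)}$ is controlled by $k$, $\alpha$, $(\kappa,c)$ and upper bounds for $|\psi|_{C^{k,\alpha}(\bar D)}$, $1/\psi$ and $1/G$. In particular, $\mathcal G_*$ is closed in $\mathcal G$ under smooth convergence.
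\end{prop}

\begin{proof}
By Lemma \ref{collar}, Lemma \ref{shape}(c) applies with $\Lambda\leq C$. Thus $X(\bar D)$ lies in the graph of a convex function $u$ with $|Du|\leq C$, and the horizontal projection of $X$ is uniformly bi-Lipschitz. On a disc of uniform radius around the image of any point with $|x|\leq1-\delta_2/2$, the function $u$ is smooth and solves
\[
\det D^2u=\Theta_2\,(1+|Du|^2)^2\,G,
\]
where $G$ is bounded in $C^{0,\alpha}$.

We recall the interior theory of this equation in the plane, see \cite{Ca1,Ca2,Fi}. If $|Du|\leq C$ and $1/C\leq\det D^2u\leq C$, then $u$ has a uniform modulus of strict convexity on smaller discs and is bounded there in $C^{1,\beta}$ for some $\beta>0$. If in addition $\det D^2u$ is bounded in $C^{0,\beta'}$, $\beta'\in(0,1)$, then $u$ is bounded in $C^{2,\beta'}$ on smaller discs. We apply the second statement first with $\beta'=\min\{\alpha,\beta\}$ and then with $\beta'=\alpha$.

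Together with \eqref{proj} and Lemma \ref{collar}, this bounds $A$ on $\bar D$. The Gauss formula
\begin{equation}\label{gauss}
\bar\nabla_i\partial_jF=\Gamma_{ij}^l\partial_lF+A_{ij}\nu
\end{equation}
then bounds $F$ in $C^2$. So the estimate for $u$ carries over to the coordinates on $D$, and $A$ is bounded in $C^{0,\alpha}(\bar D)$. Lemma \ref{higher} and \eqref{gauss} give the asserted estimate. Closedness follows from the Arzel\`a-Ascoli theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Existence}
Lemma \ref{path}, Proposition \ref{open} and Proposition \ref{holder} show that $\mathcal G_*=\mathcal G$. It remains to approximate the given metric $h=\psi^{-2}|dx|^2$. By the trace inequality, we can fix $m>0$ so large that the Robin problem
\[
\Delta_0v-mv=g\quad\text{in }D,\qquad v-x\cdot\nabla_0v=c\quad\text{on }\partial D
\]
is coercive. For $g=\Delta_0\psi-m\psi$, its solution is $\psi$. We choose smooth functions $g_j\to g$ uniformly and denote the corresponding solutions by $\psi_j$. If the $g_j$ are bounded in $C^{k-2,\alpha}$, then by the Schauder estimates the $\psi_j$ are bounded in $C^{k,\alpha}$ and converge to $\psi$ in $C^2$. The smooth metrics $h_j=\psi_j^{-2}|dx|^2$ satisfy $k_{h_j}=c$.

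In case (i), we choose the $g_j$ bounded in $C^{k-2,\alpha}$. Then $(h_j,\kappa,c)\in\mathcal G$ for large $j$. By Proposition \ref{holder}, the corresponding solutions $F_j$ are bounded in $C^{k,\alpha}(\bar D)$.

In case (ii), $\Delta_0\psi=(K+|\nabla_0\psi|^2)/\psi\in C^{1,\alpha}$. Hence $\psi\in C^{3,\alpha}(\bar D)$ and, by the same equation, $g\in C^{1,1}(\bar D)$. We choose the $g_j$ bounded in $C^2$. Then the $\psi_j$ are bounded in $C^{3,\alpha}$, and
\[
K_{h_j}=\psi_j(g_j+m\psi_j)-|\nabla_0\psi_j|^2
\]
is bounded in $C^2$. Let $\kappa_j=\min\{\kappa,\min K_{h_j}\}-1/j$. Then $\kappa_j\to\kappa$, and $(h_j,\kappa_j,c)\in\mathcal G$ for large $j$. By Proposition \ref{C11} and \eqref{gauss}, the corresponding solutions $F_j$ are bounded in $C^2(\bar D)$.

In either case, a subsequence converges in $C^1$, in the projective chart, to a free boundary isometric immersion $F:(\bar D,h)\to B$ of the asserted class. The distance estimate in Lemma \ref{shape}(c) holds uniformly in $j$, so $F$ is an embedding. We note that $w\geq0$ and that $A\geq0$ almost everywhere.

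\subsection{Uniqueness}
For an isometric immersion of class $C^{1,1}$, the identities \eqref{fw} and \eqref{proj} hold almost everywhere. The Gauss equation holds almost everywhere as well, and the Gauss-Bonnet formula remains valid. Both facts follow by smooth approximation in $W^{2,2}\cap C^1$.

We use the following developability theorem, see \cite{Pa}. If $u$ is of class $C^{1,1}$ on an open disc and $\det D^2u=0$ almost everywhere, then every point lies in the interior of a segment on which $Du$ is constant.

\begin{lem}\label{sign}
If $K_h\geq\kappa$, then every free boundary isometric immersion of class $C^{1,1}$ satisfies $wA\geq0$ almost everywhere.
\end{lem}

\begin{proof}
We work in the projective chart. Let $L$ be the length of $\gamma$ and
\[
\Omega=\{y\in\Sp:y\cdot\gamma>0\text{ on }\partial D\},\qquad\mathcal C=\{y\in\R^3:y\cdot\gamma\geq0\text{ on }\partial D\}.
\]
For almost every $y\in\Sp\setminus(\Omega\cup-\Omega)$, the curve $\gamma$ meets $y^\perp$ at least twice. The Crofton formula gives $4L\geq2(4\pi-2|\Omega|)$, that is, $|\Omega|\geq2\pi-L$.

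Let $N(y)$ be the number of critical points of $X\cdot y$ in $D$. We have $\bar K\geq0$, and the boundary of $X$ has geodesic curvature one. The area formula for $n$ and the Gauss-Bonnet formula therefore yield
\[
\int_{\Sp}N=2\int_D\bar K=2(2\pi-L)\leq2|\Omega|.
\]
If $y\in\Omega$, then $X\cdot y$ has a positive outward derivative along $\partial D$ and attains its minimum in $D$. It follows that
\begin{equation}\label{tight}
N=1\text{ almost everywhere on }\Omega\cup-\Omega,\qquad N=0\text{ almost everywhere else}.
\end{equation}

We claim that $X\cdot y\geq0$ on $\bar D$ for all $y\in\mathcal C$, provided that $\Omega\neq\emptyset$. Indeed, in this case the closed regular curve $\gamma$ does not lie in a great circle. So $\mathcal C$ contains no line and is the convex hull of its boundary, and we may assume that $y\in\partial\mathcal C\cap\Sp$. If $\min X\cdot y<0$, then $X\cdot y'$ has an interior minimum for all $y'$ near $y$. This contradicts \eqref{tight}, since every neighbourhood of $y$ contains an open set disjoint from $\mathcal C\cup-\mathcal C$.

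We call a plane \emph{supporting} if it has the form $\{x:x\cdot y=\min_{\bar D}X\cdot y\}$ with $y\in\Sp$ and $\min_{\bar D}X\cdot y\geq0$. By the area formula, the preimage under $n$ of a null set meets $\{G>0\}$ in a null set. So \eqref{tight} and the claim show that the affine tangent plane is supporting at almost every point of $\{G>0\}$. By continuity, it is supporting on the closure of this set.

Let $p\in D$ be a point at which $X$ is twice differentiable, and let $P$ be its affine tangent plane. Among all points of $\bar D$ with affine tangent plane $P$, let $q$ maximise $|X|$. If $q\in\partial D$, then $0\in P$ and thus $w(p)=0$. If $q\in D$, then $G$ cannot vanish identically near $q$. Otherwise, the developability theorem would give a segment through $X(q)$ along which the tangent plane is $P$, contrary to the choice of $q$. Hence $P$ is supporting. For the corresponding $y=\pm n(p)$, the function $X\cdot y$ has a non-negative minimum at $p$. This gives $(X\cdot n)\bar A\geq0$ at $p$, and the lemma follows from \eqref{proj}.
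\end{proof}

\begin{lem}\label{compare}
If $K_h\geq\kappa$, then any two free boundary isometric immersions of $(\bar D,h)$ of class $C^{1,1}$ have the same function $f$.
\end{lem}

\begin{proof}
Let $\mathcal D[v]=\nabla^2v-(1-\kappa v)h$ and $\mathcal W[v]=2v-\kappa v^2-|\nabla v|^2$. By \eqref{fw} and Lemma \ref{sign}, the two functions $f_1,f_2$ satisfy the Darboux equation
\[
\det\mathcal D[f_i]=G\,\mathcal W[f_i],\qquad\mathcal D[f_i]\geq0\qquad\text{almost everywhere}.
\]
They take values in $[0,\Phi_R]$ and agree on $\partial D$. Fix $\theta>0$ with $(\kappa+\theta)\Phi_R<1$ and suppose that
\[
m=\max_{\bar D}\frac{f_1-f_2}{1-(\kappa+\theta)f_1}>0.
\]
Let $\lambda=1+(\kappa+\theta)m$ and $v=\lambda f_1-m$. Then $v\leq f_2$, with equality at some $p\in D$. In particular, $\lambda f_1(p)\geq m$ and $\lambda>0$. We compute
\[
\mathcal D[v]=\lambda\mathcal D[f_1]+\theta mh,\qquad\mathcal W[v]=\lambda^2\mathcal W[f_1]-2\theta m\lambda f_1-m(2+\kappa m).
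\]
Hence, at $p$,
\begin{equation}\label{W}
\mathcal W[f_2]=\mathcal W[v]\leq\lambda^2\mathcal W[f_1]-m(1+\lambda+\theta m)\leq\lambda^2\mathcal W[f_1].
\end{equation}
By Jensen's lemma, see \cite[Lemma A.3]{CIL}, there are points $p_j\to p$ outside any given null set with $\nabla^2(f_2-v)(p_j)\geq-o(1)h$. For large $j$, we thus have $\mathcal D[f_2]\geq\lambda\mathcal D[f_1]+\frac12\theta mh$ at $p_j$. Taking determinants and letting $j\to\infty$, we find
\[
G\,\mathcal W[f_2]\geq\lambda^2G\,\mathcal W[f_1]+\tfrac14\theta^2m^2\qquad\text{at }p.
\]
Since $G\geq0$, this contradicts \eqref{W}. So $f_1\leq f_2$, and the lemma follows by symmetry.
\end{proof}

Let $F$ be the embedding constructed above and let $\tilde F$ be any free boundary isometric immersion of class $C^{1,1}$. By Lemma \ref{compare}, we can write $F=(\rho,\sigma)$ and $\tilde F=(\rho,\tilde\sigma)$ in polar coordinates with the same function $\rho$. By \eqref{fw}, $|\tilde w|=w$.

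Since $\nabla^2f\geq c_0h$ and $\partial D$ is convex, $f$ has exactly one critical point $p_0$. The Lipschitz vector field $-\nabla f$ points inwards along $\partial D$, and all its flow lines converge to $p_0$. We have $dw(-\nabla f)=A(\nabla f,\nabla f)\geq0$ almost everywhere. So $w$ is non-decreasing along almost every flow line and, by continuity, along all of them. On a piece of a flow line where $w=0$, both $dF(\nabla f)$ and $d\tilde F(\nabla f)$ are radial. Hence $\sigma$ and $\tilde\sigma$ are constant on such a piece.

Suppose that $w(p_0)>0$. Then the open set $U=\{w>0\}$ is connected, because the flow carries each of its points within $U$ to $p_0$. On $U$, we have $\rho>0$, $|\nabla\rho|<1$ and
\[
\sigma^*g_{\Sp}=\frac{h-d\rho^2}{\sn^2\rho}=\tilde\sigma^*g_{\Sp}.
\]
Thus $\sigma$ and $\tilde\sigma$ are local diffeomorphisms that locally differ by an isometry of $\Sp$. As $U$ is connected, there is $O\in O(3)$ with $\tilde\sigma=O\sigma$ on $\bar U$. Every other point is joined to $\bar U$ by a piece of a flow line on which $w=0$. Hence $\tilde F=O\circ F$.

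If $w(p_0)=0$, then $w\equiv0$, and $F(p_0)=\tilde F(p_0)=o$ by \eqref{fw}. Choose $O\in O(3)$ with $d\tilde F=O\circ dF$ at $p_0$. Then $\tilde\sigma-O\sigma$ tends to zero at $p_0$ and is constant along every flow line. Again $\tilde F=O\circ F$. This completes the proof of Theorem \ref{main}.\qed

\appendix
\section{A counterexample in the Schwarzschild space}\label{app}

We use the domains of \cite[Appendix B]{Ko}, where the conjecture was tested numerically for positive mass. Let
\[
M=\{x\in\R^3:|x|\leq1,\ |x-(0,0,\sqrt2)|\leq1\}.
\]
Its boundary consists of a cap $S\subset\Sp$ of area $|S|=(2-\sqrt2)\pi$ and a cap $\Sigma$. They meet orthogonally along a circle of length $L=\sqrt2\pi$. Note that $0\notin M$. For small $|t|$, we put $b=1+t$ and
\[
g_t=u_t^4|dx|^2,\qquad u_t=b+\frac{b-b^3}{2}\Big(\frac1{|x|}-1\Big).
\]
For $t>0$, this is a Schwarzschild metric of negative mass.

\begin{prop}
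For small $t>0$, $(M,g_t)$ satisfies the hypotheses of \cite[Conjecture 1.2]{Ko}, but
\[
\int_\Sigma(\bar H-H)=(8-6\sqrt2)\pi t+o(t)<0.
\]
\end{prop}

\begin{proof}
Since $u_t$ is harmonic, $g_t$ is scalar flat. The caps remain orthogonal, and $S$ is umbilical with principal curvatures $u_t^{-2}(1+2\partial_ru_t/u_t)=1$. So $S$ has mean curvature two and $\partial\Sigma$ has geodesic curvature one in $\Sigma$. For small $t$, the mean curvature and the Gauss curvature of $\Sigma$ are positive. At $t=0$, we have $\bar H=H$.

Let $N$ be the outward Euclidean normal of $M$ along $\Sigma$ and let $v=\partial_tu_t|_{t=0}=2-1/|x|$. Then $v$ is harmonic and $v=\partial_rv=1$ on $S$. The total mean curvature of $\Sigma$ in $(M,g_t)$ is the Euclidean integral of $2u_t^2+4u_t\partial_Nu_t$. Therefore
\[
\frac d{dt}\Big|_{t=0}\int_\Sigma H=4\int_\Sigma v+4\int_\Sigma\partial_Nv=4\int_\Sigma v-4|S|.
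\]

By Proposition \ref{open}, the free boundary embeddings $F_t$ of $(\Sigma,g_t)$ can be chosen differentiable in $t$, with $F_0$ the inclusion. We write $\partial_tF_t|_{t=0}=\xi+\eta N$ with $\xi$ tangential. The variation of the area element gives $\dv\xi+2\eta=4v$. Differentiating the boundary conditions $|F_t|=1$ and $F_t\cdot N_t=0$ gives $\xi\cdot\mu=0$ and $\partial_\mu\eta=\eta$ on $\partial\Sigma$. The variation of the boundary length gives $\int_{\partial\Sigma}\eta=2L$. As $\Sigma$ is part of a unit sphere, we obtain
\[
\frac d{dt}\Big|_{t=0}\int_\Sigma\bar H=\int_\Sigma(-\Delta\eta+2\eta+2\dv\xi)=4\int_\Sigma v-2L.
\]
The difference of the two derivatives is $4|S|-2L=(8-6\sqrt2)\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHZ} S.~Aryan, B.-X.~Han and Z.-N.~Zhu, \emph{Contracting transport maps on Riemannian manifolds}, arXiv:2607.27711.

\bibitem{Ca1} L.~Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.

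\bibitem{Ca2} L.~Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem{CX} J.-E.~Chang and L.~Xiao, \emph{The Weyl problem with nonnegative Gauss curvature in hyperbolic space}, arXiv:1209.4665.

\bibitem{CL} S.-S.~Chern and R.~Lashof, \emph{On the total curvature of immersed manifolds. II}, Michigan Math. J. 5 (1958), 5--12.

\bibitem{CIL} M.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Fi} A.~Figalli, \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem{FG} R.~Finn and D.~Gilbarg, \emph{Asymptotic behavior and uniqueness of plane subsonic flows}, Comm. Pure Appl. Math. 10 (1957), 23--63.

\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, 1983.

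\bibitem{GL} P.~Guan and Y.~Li, \emph{The Weyl problem with nonnegative Gauss curvature}, J. Differential Geom. 39 (1994), 331--342.

\bibitem{GLu} P.~Guan and S.~Lu, \emph{Curvature estimates for immersed hypersurfaces in Riemannian manifolds}, Invent. Math. 208 (2017), 191--215.

\bibitem{He} E.~Heinz, \emph{On Weyl's embedding problem}, J. Math. Mech. 11 (1962), 421--454.

\bibitem{Ho} J.~Hong, \emph{Darboux equations and isometric embedding of Riemannian manifolds with nonnegative curvature in $\R^3$}, Chinese Ann. Math. Ser. B 20 (1999), 123--136.

\bibitem{HZ} J.~Hong and C.~Zuily, \emph{Isometric embedding of the 2-sphere with non negative curvature in $\R^3$}, Math. Z. 219 (1995), 323--334.

\bibitem{Jo} J.~Jost, \emph{Two-dimensional geometric variational problems}, Wiley, 1991.

\bibitem{Kar} H.~Karcher, \emph{Umkreise und Inkreise konvexer Kurven in der sph\"arischen und der hyperbolischen Geometrie}, Math. Ann. 177 (1968), 122--132.

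\bibitem{Kas} A.~Kasue, \emph{A Laplacian comparison theorem and function theoretic properties of a complete Riemannian manifold}, Japan. J. Math. 8 (1982), 309--341.

\bibitem{Ko} T.~Koerber, \emph{A free boundary isometric embedding problem in the unit ball}, arXiv:1908.11188.

\bibitem{LW} C.~Li and Z.~Wang, \emph{The Weyl problem in warped product spaces}, J. Differential Geom. 114 (2020), 243--304.

\bibitem{LS} S.~Li and X.~Su, \emph{On the degenerate Weyl problem on isometric immersions}, arXiv:2609.28905.

\bibitem{LinW} C.-Y.~Lin and Y.-K.~Wang, \emph{On isometric embeddings into anti-de Sitter space-times}, arXiv:1401.6026.

\bibitem{Lu} S.~Lu, \emph{On Weyl's embedding problem in Riemannian manifolds}, Int. Math. Res. Not. (2020), 3229--3259.

\bibitem{Ni} L.~Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. 6 (1953), 337--394.

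\bibitem{Pa} M.~R.~Pakzad, \emph{On the Sobolev space of isometric immersions}, J. Differential Geom. 66 (2004), 47--69.

\bibitem{Po} A.~Pogorelov, \emph{Extrinsic geometry of convex surfaces}, American Mathematical Society, 1973.

\bibitem{Sa} J.~Sabina de Lis, \emph{Hopf maximum principle revisited}, Electron. J. Differential Equations (2015), No. 115, 1--9.

\bibitem{Sch} F.~Schulz, \emph{Regularity theory for quasilinear elliptic systems and Monge-Amp\`ere equations in two dimensions}, Lecture Notes in Math. 1445, Springer, 1990.

\bibitem{ST} Y.~Shi and L.-F.~Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002), 79--125.

\bibitem{Ve} I.~Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
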